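\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{stmaryrd}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{de}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\pf}{pref}
\DeclareMathOperator{\suf}{suff}
\DeclareMathOperator{\vol}{vol}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{On the $\ell$-Abelian Complexity of Thue--Morse Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an exact formula for the $\ell$-abelian complexity of the Thue--Morse word for all $\ell\geq3$. We deduce that this complexity is $2$-regular for every $\ell$, and even as a two-dimensional sequence in $\ell$ and the length. We also show that this is a feature of the binary word: for all $k\geq3$ and $\ell\geq2$, the $\ell$-abelian complexity of the Thue--Morse word on $k$ letters is not $k$-regular.
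\end{abstract}

\section{Introduction}

The Thue--Morse word $t=t_0t_1t_2\cdots=0110100110010110\cdots$ is the fixed point beginning with $0$ of the morphism
\[m\colon 0\mapsto01,\ 1\mapsto10.\]
We write $T$ for its set of factors and $T_n$ for the factors of length $n$. Greinecker \cite{Gr}, and independently Parreau, Rigo, Rowland and Vandomme \cite{PRRV}, proved that its $2$-abelian complexity $\PP_t^{(2)}(n)$ is $2$-regular. Our first theorem extends this to all orders at once.

\begin{theorem}\label{main}
The two-dimensional sequence $(\ell,n)\mapsto\PP_t^{(\ell)}(n)$ is $2$-regular. In particular, the $\ell$-abelian complexity of $t$ is $2$-regular for every $\ell$.
\end{theorem}

It follows from an exact formula (Theorem~\ref{formula}). The word $t$ is the first of the generalized Thue--Morse words $t^{[k]}$, $k\geq2$. The $i$-th letter of $t^{[k]}$ is the sum of the base-$k$ digits of $i$ modulo $k$, so for instance $t^{[3]}=012120201\cdots$. Our second theorem decides regularity for the whole family.

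\begin{theorem}\label{class}
Let $k\geq2$ and $\ell\geq1$. The $\ell$-abelian complexity of $t^{[k]}$ is $k$-regular if and only if $k=2$ or $\ell=1$.
\end{theorem}

We recall the two notions in these statements. Let $|u|_z$ be the number of occurrences of $z$ in $u$, and let $\pf_a(u)$ and $\suf_a(u)$ be the prefix and the suffix of length $a$.

\begin{de}
Two words $u,v$ of equal length are \emph{$\ell$-abelian equivalent}, written $u\equiv_\ell v$, if $|u|_z=|v|_z$ whenever $1\leq|z|\leq\ell$. The \emph{$\ell$-abelian complexity} $\PP_w^{(\ell)}(n)$ is the number of classes among the factors of length $n$ of an infinite word $w$. In particular $\PP_w^{(0)}(n)=1$.
\end{de}

Equivalent words of length at least $\ell-1$ have the same prefix and the same suffix of length $\ell-1$. Conversely, if these prefixes agree, it is enough to compare $|u|_z$ and $|v|_z$ for $|z|=\ell$ \cite[Lemma 2.3]{KSZ1}.

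\begin{ex}\label{twopar}
The factors $01011010010$ and $01001011010$ of $t$ are $4$-abelian equivalent. The first occurs only at even positions and the second only at odd positions. Counting such coincidences is the main difficulty in Theorem~\ref{formula}.
\end{ex}

\begin{de}[Allouche and Shallit \cite{AS1,AS2}]
A sequence $u\colon\N^d\to\Z$ is \emph{$k$-regular} if its \emph{kernel}, which consists of the sequences $\mathbf n\mapsto u(k^e\mathbf n+\mathbf c)$ with $e\geq0$ and $\mathbf c\in\{0,\dots,k^e-1\}^d$, lies in a finitely generated $\Z$-module.
\end{de}

Karhum\"aki, Saarela and Zamboni \cite{KSZ2} showed that $\PP_t^{(2)}(n)$ is $O(\log n)$ and unbounded. Chen, L\"u and Wu \cite{CLW} proved regularity for every $\ell$ in the case of the Cantor word. The two-dimensional point of view is due to Couvreur, Delacourt, Ollinger, Popoli, Shallit and Stipulanti \cite{CDOPSS}, who proved two-dimensional regularity for uniformly factor-balanced automatic words. Their hypothesis makes each $\PP_w^{(\ell)}$ bounded, so it excludes $t$. As far as we know, the regularity of $\PP_t^{(\ell)}$ was open for every $\ell\geq3$. The case $\ell=1$ of Theorem~\ref{class} is due to Chen and Wen \cite{CW}, who showed that the abelian complexity of $t^{[k]}$ is ultimately periodic.

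Much of this work was motivated by the following conjecture from \cite{PRRV}. Its case $\ell=2$ is stated in \cite{Gr} and attributed there to Rigo.

\begin{conj}\label{rigo}
If $w$ is $k$-automatic, then $\PP_w^{(\ell)}$ is $k$-regular.
\end{conj}

Allouche, Rampersad, Rigo, Shallit and Stipulanti \cite{ARRSS} recently disproved it for $\ell=1$. Their word is a coding of a fixed point, and their proof uses an eigenvalue whose argument is an irrational multiple of $\pi$. Theorem~\ref{class} disproves Conjecture~\ref{rigo} for each $\ell\geq2$, and it needs no coding. The obstruction is also different: the volume of a union of polytopes fails to be a polynomial in two scaling parameters.

The paper proceeds as follows. Section~\ref{frames} transfers $\ell$-abelian equivalence from factors of $t$ to their preimages under a power of $m$. This leaves four counting problems that do not involve $\ell$, and Section~\ref{aux} solves them. Section~\ref{reg} contains the formula and the proof of Theorem~\ref{main}. Sections~\ref{weights} and~\ref{nonreg} treat $k\geq3$ and can be read independently of the binary case.

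We write $w[i,j)=w_i\cdots w_{j-1}$ and $z_+=\max(z,0)$. The complement of a binary word $u$ is $\overline u$, the Iverson bracket is $\iv{\cdot}$, and $\#_2S$ is the number of even elements of $S$. The set $T$ is closed under reversal. Since $t_{i+2^h}=\overline{t_i}$ for $i<2^h$, each occurrence of a factor is followed by infinitely many occurrences of the factor, and of its complement, at positions of the same parity.

\section{Reading frames and ancestors}\label{frames}

As in \cite{Gr}, we read $t$ in frames of size $K=2^q$. The $a$-th \emph{$K$-block} consists of the positions $Ka,\dots,Ka+K-1$ and carries the word $m^q(t_a)$. If an occurrence $t[i,i+n)$ meets the blocks $a,\dots,b$, we call $t_a\cdots t_b$ its \emph{$K$-ancestor} and $i\bmod K$ its \emph{offset}. We have $t_{Ka+s}\equiv t_a+t_s\pmod2$ for $0\leq s<K$. So for a given length and offset, the word and its ancestor determine each other.

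The \emph{gap} $j\geq1$ lies between the positions $j-1$ and $j$. Put $d_j=\iv{t_{j-1}\neq t_j}$. Then $d=d_1d_2\cdots$ is the period-doubling word, and
\begin{equation}\label{pd}
d_{2j+1}=1,\qquad d_{2j}=1-d_j.
\end{equation}
The words $00$ and $11$ are called \emph{pairs}. By \eqref{pd}, no odd gap carries a pair, and the gap $2j$ carries one exactly if $d_j=1$. The first two parts of the next lemma are in \cite{Gr}.

\begin{lem}\label{sync}
\begin{enumerate}
\item[(a)] The pairs $00$ and $11$ alternate in $t$. The first pair in $t_it_{i+1}\cdots$ is $t_it_i$ if $i$ is odd, and its complement if $i$ is even.
\item[(b)] A factor of length at least $4$ determines the parity of its position.
\item[(c)] If one occurrence of a factor meets at least three $K$-blocks, then all its occurrences have the same offset modulo $K$.
\end{enumerate}
\end{lem}

\begin{proof}
The first pair from position $i$ on starts at an odd position, and up to there the letters alternate. This gives the second claim of (a). Taking for $i$ the second position of a pair gives the first claim.

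Part (b) is clear if the factor contains a pair. Otherwise consider its first three gaps. Only the middle one can be even, because $d$ does not contain $00$.

Part (c) is trivial for $K=1$. For $K\geq2$ the occurrence meets at least four $K/2$-blocks. By induction the offset modulo $K/2$ is determined, and hence so is the $K/2$-ancestor. Now apply (b) to this ancestor.
\end{proof}

\begin{lem}\label{red}
Let $L=\ell-1$ and $c=\lceil L/K\rceil\geq2$. Let $u,v$ be occurrences of length $n\geq L$ with the same offset modulo $K$, and let $u',v'$ be their $K$-ancestors. Suppose that $\pf_L(u)$ meets $a$ blocks and $\suf_L(u)$ meets $b$ blocks. Then $u\equiv_\ell v$ if and only if
\[u'\equiv_{c+1}v',\qquad \pf_a(u')=\pf_a(v'),\qquad \suf_b(u')=\suf_b(v').\]
\end{lem}

\begin{proof}
The last two conditions say that $u$ and $v$ have the same prefix and suffix of length $L$, so we may assume them. Note that $a\geq c$.

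For $z\in T_{c+1}$ let $\hat z$ be $m^q(z)$ with $K-1$ letters removed at each end. By Lemma~\ref{sync}(c), every occurrence of $\hat z$ has offset $K-1$, and so it has ancestor $z$. Conversely, if $u$ meets $c+1$ consecutive blocks, it contains everything from the last letter of the first block to the first letter of the last block. Hence
\begin{equation}\label{hat}
|u|_{\hat z}=|u'|_z .
\end{equation}
Since $|\hat z|=(c-1)K+2\leq\ell$, we see that $u\equiv_\ell v$ implies $u'\equiv_{c+1}v'$.

Now let $u'\equiv_{c+1}v'$. A word of length at most $\ell\leq cK+1$ meets at most $c+1$ blocks, so $m^q(u')\equiv_\ell m^q(v')$. We can write $m^q(u')=pus$ and $m^q(v')=pvs$ with the same $p$ and $s$. An occurrence in $pus$ of length at most $\ell$ that does not lie in $u$ lies either in $p\pf_L(u)$ or in $\suf_L(u)s$. These occurrences are the same for $v$, so $u\equiv_\ell v$.
\end{proof}

\begin{lem}\label{three}
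Let $u=t[i,i+n)$ and $v=t[j,j+n)$ have the same prefix and the same suffix of length $2$. Then $u\equiv_3v$ if and only if they contain the same number $p$ of pairs, and $p$ is even or $i\equiv j\pmod2$.
\end{lem}

\begin{proof}
By Lemma~\ref{sync}(a), the condition means that $|u|_{00}=|v|_{00}$ and $|u|_{11}=|v|_{11}$. So it is necessary. Conversely, these two numbers, the length and the first letter determine $|u|_{01}$ and $|u|_{10}$. Since $000,111\notin T$, for each letter $x$ we have
\begin{gather*}
|u|_{xx\overline x}=|u|_{xx}-\iv{\suf_2(u)=xx},\qquad |u|_{\overline xxx}=|u|_{xx}-\iv{\pf_2(u)=xx},\\
|u|_{x\overline xx}=|u|_{x\overline x}-|u|_{x\overline x\,\overline x}-\iv{\suf_2(u)=x\overline x}.\qedhere
\end{gather*}
\end{proof}

\section{Four auxiliary sequences}\label{aux}

\begin{de}
For $M\geq0$ we define the following numbers.
\begin{itemize}
\item $V(M)$ is the number of $3$-abelian classes in $T_{M+2}$.
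\item $E(M)$ is the number of classes in $T_{M+3}$, where we identify $3$-abelian equivalent words that have the same suffix of length $3$.
\item $F(M)$ is defined like $E(M)$, but the prefixes of length $3$ must agree as well.
\item $G(M)$ is the number of $4$-abelian classes in $T_{2M+3}$ that occur both at an even and at an odd position.
\end{itemize}
\end{de}

We compute them from the sums $S_\mu(j)=d_{j+1}+\dots+d_{j+\mu}$. For $\mu\geq0$ and $e\in\{0,1\}$ let
\begin{gather*}
I(\mu)=\{S_\mu(j)\mid j\geq0\},\qquad J(\mu)=I(\mu)\cap I(\mu+1),\\
R_e(\mu)=\{S_\mu(j)\mid j\geq1,\ d_j=d_{j+\mu}=e\}.
\end{gather*}
The set $I(\mu)$ is called $\mathbf{PAIRS}(2\mu)$ in \cite{Gr}, where a recursion equivalent to part (a) below is proved. We also put
\begin{gather*}
c_0(\mu)=\#I(\mu),\qquad c_1(\mu)=c_0(\mu)+c_0(\mu+1)-1,\\
c_2(\mu)=2c_0(\mu)-2+\#R_0(\mu)+\#R_1(\mu).
\end{gather*}

\begin{lem}\label{sets}
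\begin{enumerate}
\item[(a)] $I(\mu)$ is an integer interval $[\alpha(\mu),\beta(\mu)]$. We have $I(0)=\{0\}$, $I(1)=\{0,1\}$ and
\[\alpha(\mu)=\mu-\beta(\lceil\mu/2\rceil),\qquad\beta(\mu)=\mu-\alpha(\lfloor\mu/2\rfloor).\]
\item[(b)] On the factors of $d$ of length $\mu+1$, the data (sum, last letter) take $c_1(\mu)$ values, and the sums that occur with last letter $0$ form the set $J(\mu)=[\alpha(\mu+1),\beta(\mu)]$. The same holds for the first letter.
\item[(c)] On these factors, the data (sum, first letter, last letter) take $c_2(\mu)$ values.
\item[(d)] We have
\begin{align*}
R_1(2\mu)&=2\mu-I(\mu),&R_1(2\mu+1)&=2\mu+1-J(\mu),\\
R_0(2\mu)&=2\mu-R_1(\mu),&R_0(2\mu+1)&=\emptyset.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
(a) The walk $j\mapsto S_\mu(j)$ has steps $0,\pm1$, so its range is an interval. By \eqref{pd},
\begin{equation}\label{half}
S_\mu(j)=\mu-S_{\mu'}(\lfloor j/2\rfloor),
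\end{equation}
where $\mu'=\lfloor\mu/2\rfloor$ for even $j$ and $\mu'=\lceil\mu/2\rceil$ for odd $j$. The recursion follows because $\alpha$ and $\beta$ are nondecreasing.

(b) Consider the walk
\[2S_\mu(0)+1,\ 2S_{\mu+1}(0),\ 2S_\mu(1)+1,\ 2S_{\mu+1}(1),\ \dots\]
Its steps are $\pm1$, and its range is an interval of $c_0(\mu)+c_0(\mu+1)$ integers. Since $d$ is recurrent, it crosses each of the $c_1(\mu)$ edges of this interval in both directions. The step into $2S_{\mu+1}(j)$ is $2d_{j+\mu+1}-1$, and the step out of it is $1-2d_{j+1}$. So the edges correspond to the values of (sum, last letter), and also to those of (sum, first letter). In both cases the value $(y,0)$ corresponds to the edge $\{2y,2y+1\}$, which is present exactly if $y\in J(\mu)$.

(c) Factors with different end letters correspond to the nonzero steps of the walk $S_\mu$. They give $2(c_0(\mu)-1)$ values. Factors with both end letters equal to $e$ give $\#R_e(\mu)$ values.

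(d) We use \eqref{pd} and \eqref{half}. For length $2\mu$, the odd $j$ have $d_j=d_{j+2\mu}=1$ and already give all of $I(2\mu)=2\mu-I(\mu)$. Both letters are $0$ exactly if $j=2a$ and $d_a=d_{a+\mu}=1$. For length $2\mu+1$, one of $j$ and $j+2\mu+1$ is odd, so $R_0(2\mu+1)$ is empty. The even one carries the letter $1$ exactly if $d_a=0$ (for $j=2a$) or $d_{a+\mu+1}=0$ (for $j=2a+1$). By (b), the sum on the right of \eqref{half} then ranges over $J(\mu)$ in both cases.
\end{proof}

\begin{lem}\label{VEF}
For $\mu\geq0$ we have
\begin{align*}
\tfrac12V(2\mu)&=c_0(\mu)+c_2(\mu)-\#_2R_0(\mu),\\
\tfrac12V(2\mu+1)&=2c_1(\mu)-\#_2J(\mu),\\
\tfrac12E(2\mu)&=c_1(\mu)+c_2(\mu)-\#_2R_0(\mu),\\
\tfrac12E(2\mu+1)&=c_1(\mu)+c_2(\mu+1)-\#_2R_0(\mu+1),\\
\tfrac12F(2\mu)&=2c_2(\mu)-\#_2R_0(\mu),\\
\tfrac12F(2\mu+1)&=c_2(\mu)+c_2(\mu+1).
\end{align*}
\end{lem}

\begin{proof}
Fixing the first letter accounts for the factor $\frac12$. The \emph{code} of an occurrence is the list of the letters $d_j$, where $2j$ runs through its even gaps. The sum of the code is the number of pairs. For each parity of the position, every factor of $d$ of the appropriate length is a code.

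Call a gap \emph{marked} if it lies inside the prefix or suffix, of length $2$ or $3$, on which identified words have to agree. The last letter is determined by the first letter, the length and the number of pairs. So by Lemma~\ref{three}, two occurrences of equal parity are identified exactly if their codes have the same sum and agree at the marked gaps. Only the first and the last letter of a code can be marked, so Lemma~\ref{sets} counts the classes of each parity.

If two occurrences have different parity, every marked gap is odd in one of them. So they are identified exactly if all marked letters of both codes are $0$ and the sums are equal and even. The table lists the number of classes of each parity, and the sums common to both parities when all marked letters are $0$.
\begin{center}
\begin{tabular}{lcccc}
\toprule
&gaps&first gap even&first gap odd&common sums\\
\midrule
$V(2\mu)$&$2\mu+1$&$c_2(\mu)$&$c_0(\mu)$&$R_0(\mu)\cap I(\mu)$\\
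$V(2\mu+1)$&$2\mu+2$&$c_1(\mu)$&$c_1(\mu)$&$J(\mu)$\\
$E(2\mu)$&$2\mu+2$&$c_2(\mu)$&$c_1(\mu)$&$R_0(\mu)\cap J(\mu)$\\
$E(2\mu+1)$&$2\mu+3$&$c_2(\mu+1)$&$c_1(\mu)$&$R_0(\mu+1)\cap J(\mu)$\\
$F(2\mu)$&$2\mu+2$&$c_2(\mu)$&$c_2(\mu)$&$R_0(\mu)$\\
$F(2\mu+1)$&$2\mu+3$&$c_2(\mu+1)$&$c_2(\mu)$&$R_0(\mu+1)\cap R_0(\mu)$\\
\bottomrule
\end{tabular}
\end{center}
By Lemma~\ref{sets}(b) we have $R_0(\mu)\cup R_0(\mu+1)\subseteq J(\mu)\subseteq I(\mu)$. By Lemma~\ref{sets}(d) the last intersection is empty.
\end{proof}

\begin{lem}\label{G}
A $4$-abelian class of length at least $3$ that occurs at both parities has odd length. Moreover $G(2\mu)=2\,\#_2R_1(\mu)$ and $G(2\mu+1)=0$.
\end{lem}

\begin{proof}
Let $u\equiv_4v$ have length $M'+3$, with $u$ at an even and $v$ at an odd position. Of their $M'$ factors of length $4$, respectively $\lceil M'/2\rceil$ and $\lfloor M'/2\rfloor$ are at even positions. By Lemma~\ref{sync}(b) these numbers agree, so $M'=2M$.

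The $2$-ancestors $u',v'$ have length $M+2$. Comparing the first three letters of $u$ and $v$ shows that $u'$ begins with a pair $xx$ and $v'$ with $\overline x\,\overline x$. By \eqref{hat}, $|u'|_z=|v'|_z$ for all $z\in T_3$. In particular
\[1-\iv{\suf_2(u')=xx}=|u'|_{xx\overline x}-|u'|_{\overline xxx}=|v'|_{xx\overline x}-|v'|_{\overline xxx}\leq0,\]
so $u'$ also ends with $xx$.

Conversely, let $u'\in T_{M+2}$ begin and end with $xx$. It contains $p+1$ pairs $xx$ and $p$ pairs $\overline x\,\overline x$ for some $p$, and $|u'|_{01}=|u'|_{10}$. Each of $001,100,011,110$ occurs $p$ times, and so $|u'|_{010}=|u'|_{101}$. Let $u$ be $m(u')$ without its last letter, and let $v$ be $m(\overline{u'})$ without its first letter. Both begin with $x\overline xx$. Their factors of length $4$ at odd positions correspond to the factors of length $3$ of $u'$ and $\overline{u'}$, which agree with multiplicity. Those at even positions correspond to the factors of length $2$ of $u'$ except the last, and of $\overline{u'}$ except the first. These agree too, so $u\equiv_4v$.

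By Lemma~\ref{red} with $K=2$ and $\ell=4$, it follows that $G(M)$ counts the $3$-abelian classes of the words $u'\in T_{M+2}$ that begin and end with the same pair. Such words exist only for $M=2\mu$. Their codes have length $\mu+1$, end letters $1$ and an odd sum $2p+1$. By Lemma~\ref{three}, the classes correspond to the choices of $x$ and of $2p\in R_1(\mu)$.
\end{proof}

\begin{ex}
The first values are as follows. Example~\ref{twopar} shows one of the two classes counted by $G(4)$.
\begin{center}
\upshape
\begin{tabular}{ccccccccc}
\toprule
$M$&0&1&2&3&4&5&6&7\\
\midrule
$V(M)$&4&6&10&12&14&14&16&14\\
$E(M)$&6&10&12&16&18&18&18&18\\
$F(M)$&6&10&12&16&20&20&20&22\\
$G(M)$&2&0&0&0&2&0&2&0\\
\bottomrule
\end{tabular}
\end{center}
\end{ex}

\section{The sequence $\PP_t^{(\ell)}(n)$ is $2$-regular}\label{reg}

For $n<\ell$ we have $\PP_t^{(\ell)}(n)=\#T_n$, and the cases $\ell\leq2$ are known. The next theorem gives all other values.

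\begin{theorem}\label{formula}
Let $\ell\geq3$ and $n\geq\ell-1$. Let $K$ be the largest power of $2$ with $K\leq\ell-2$, and write
\[\ell-2=K+f,\qquad n-\ell+1=KM+r\quad\text{with }0\leq r<K.\]
Put $g=K-f$, $g'=\lfloor K/2\rfloor-f$, $r_0=r$ and $r_1=K-r$. Then
\begin{align*}
\PP_t^{(\ell)}(n)=K\,E(M)+\sum_{e=0}^1\Big(&(g-r_e)_+\big(V(M+e)-E(M)\big)\\
{}+{}&(f-r_e)_+\big(F(M+e)-E(M)\big)-(g'-r_e)_+\,G(M+e)\Big).
\end{align*}
\end{theorem}

\begin{proof}
Let $L=\ell-1=K+f+1$ and $N=n-L$. We first count the classes for each offset $s$ modulo $K$ separately, using Lemma~\ref{red} with $c=2$. A word of length $L$ meets two blocks if its offset is less than $g$, and three blocks otherwise.

If $s+r<K$, the suffix of length $L$ starts $M$ blocks after the prefix, with offset $s+r_0$. For $(g-r_0)_+$ of these $s$, prefix and suffix both meet two blocks, and there are $V(M)$ classes. For $(f-r_0)_+$ of them, both meet three blocks, and there are $F(M)$ classes. For the others the prefix meets two blocks and the suffix three, and there are $E(M)$ classes.

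If $s+r\geq K$, the suffix starts $M+1$ blocks after the prefix, with offset $s-r_1$. In the same way $(g-r_1)_+$ offsets give $V(M+1)$ classes and $(f-r_1)_+$ offsets give $F(M+1)$ classes. For the others the prefix meets three blocks, the suffix meets two, and the ancestor has length $M+3$. By reversal there are again $E(M)$ classes. Summing over $s$ gives the formula without the terms in $G$.

It remains to correct for classes with several offsets. For $K=1$ there are none, and $g'=0$. Let $K=2H$. A word of length $L$ meets at least three $H$-blocks. So by Lemma~\ref{sync}(c), a class determines its offset modulo $H$, and it has at most two offsets modulo $K$. If it has two, then by Lemma~\ref{sync}(b) its prefix and its suffix of length $L$ meet exactly three $H$-blocks each. This means that both have offset less than $g'=H-f$ modulo $H$. The number of offsets modulo $H$ for which this happens, and for which the $H$-ancestor has length $M'+3$, is $(g'-|N-HM'|)_+$.

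For each such offset, Lemma~\ref{red} with $c=3$ matches the $\ell$-abelian classes with the $4$-abelian classes in $T_{M'+3}$. A class has two offsets modulo $K$ exactly if the matching class occurs at both parities. By Lemma~\ref{G} this requires $M'$ to be even, and then there are $G(M'/2)$ such classes. Since $g'\leq H$, only $M'=2M+2e$ with $e\in\{0,1\}$ can contribute, and then $|N-HM'|=r_e$.
\end{proof}

\begin{ex}
We get $\PP_t^{(3)}(M+2)=V(M)$ and
\begin{align*}
\PP_t^{(4)}(2M+3)&=2V(M)-G(M),&\PP_t^{(4)}(2M+4)&=V(M)+V(M+1),\\
\PP_t^{(5)}(2M+4)&=V(M)+F(M),&\PP_t^{(5)}(2M+5)&=2E(M).
\end{align*}
\end{ex}

We use the standard closure properties of regular sequences \cite{AS1,AS2}. They form a ring that contains the automatic sequences, they are closed under shifts and interleaving, and their reductions modulo $2$ are automatic.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{sets}(a), the module generated by $1$, $\mu$, $\alpha(\mu)$, $\alpha(\mu+1)$, $\beta(\mu)$, $\beta(\mu+1)$ is stable under $\mu\mapsto2\mu$ and $\mu\mapsto2\mu+1$. So $\alpha$ and $\beta$ are $2$-regular. By Lemma~\ref{sets}, each of $I,J,R_0,R_1$ is then an interval with $2$-regular endpoints, where we write $\emptyset=[1,0]$. Since $\#_2[a,b]=\lfloor b/2\rfloor-\lceil a/2\rceil+1$, Lemmas~\ref{VEF} and~\ref{G} show that $V,E,F,G$ are $2$-regular.

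Let $\Phi(y,N)$ be the right hand side in Theorem~\ref{formula}, as a function of $y=\ell-2\geq1$ and $N=n-\ell+1\geq0$. Put $\Phi=0$ on the rest of $\Z^2$. Write $K=K(y)$, with $K(0)=0$. For a $2$-regular sequence $u$ let $\tilde u(y,N)=u(\lfloor N/K(y)\rfloor)$ if $y\geq1$, and $\tilde u(0,N)=0$. For $a,b\in\{0,1\}$ we have
\begin{align*}
\tilde u(2y+a,2N+b)&=\tilde u(y,N)+a\iv{y=0}\,u(2N+b),\\
K(2y+a)&=2K(y)+a\iv{y=0}.
\end{align*}
So $\tilde u$ and $K$ are $2$-regular in $(y,N)$. The same then holds for $M,f,g,g',r_0,r_1$ and for the values of $V,E,F,G$ at $M$ and $M+1$. The binary expansions of $K$, $\lfloor K/2\rfloor$, $f$ and $r$ can be checked against those of $y$ and $N$ by a finite automaton. Hence the conditions $g>r_e$, $f>r_e$ and $g'>r_e$ are $2$-automatic in $(y,N)$, see \cite{BHMV}. As $z_+=z\iv{z>0}$, the function $\Phi$ is $2$-regular on $\N^2$.

Every sequence in the kernel of $(\ell,n)\mapsto\Phi(\ell-2,n-\ell+1)$ has the form $\Phi'(\ell+a,n-\ell+b)$. Here $|a|,|b|\leq2$, and $\Phi'$ lies in the kernel of $\Phi$ and is extended by zero. So this sequence is $2$-regular too. Finally,
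\[\PP_t^{(\ell)}(n)=\Phi(\ell-2,n-\ell+1)+\iv{\ell\geq3}\iv{n<\ell-1}\,\#T_n+\sum_{i=0}^2\iv{\ell=i}\,\PP_t^{(i)}(n).\]
Here $\#T_n=\Phi(n-1,0)$ for $n\geq2$, the sequence $\PP_t^{(1)}$ is ultimately periodic, and $\PP_t^{(2)}$ is $2$-regular by \cite{Gr,PRRV}. This proves the first statement. The second follows because fixing one variable preserves regularity.
\end{proof}

\section{Weights of factors on $k\geq3$ letters}\label{weights}

From now on $k\geq3$ and $\ell\geq2$ are fixed, and $x=t^{[k]}$ has letters in $\Z_k=\Z/k\Z$. It is a fixed point of $\sigma\colon c\mapsto c(c+1)\cdots(c+k-1)$. Let $\nu(j)$ be the exponent of the largest power of $k$ that divides $j$. The \emph{jump} at $j$ is
\begin{equation}\label{jump}
x_j-x_{j-1}=1+\nu(j).
\end{equation}
The \emph{jump vector} of a factor counts its jumps of each value $c\in\Z_k$.

Put $\xi_h(a)=x_{\lfloor a/k^h\rfloor}$. This is the sum modulo $k$ of the digits of $a$ at the positions $h,h+1,\dots$. Let $X$ be the quotient of $\mathbb R^{\Z_k\times\Z_k}$, with coordinates indexed by $(h,\xi)$, by the indicator vectors of all rows ($h$ constant), columns ($\xi$ constant) and diagonals ($\xi-h$ constant). Let $\gamma(h,\xi)\in X$ be the images of the unit vectors. They generate a lattice $\Gamma$, because we divide by a rational subspace.

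If $y,z$ are $k$-th roots of unity with $y,z,yz\neq1$, then $\gamma(h,\xi)\mapsto y^hz^\xi$ defines a linear form $v\mapsto v_{y,z}$ on $X$. By Fourier analysis on $\Z_k^2$, these forms are a basis of the complexified dual of $X$. So $D:=\dim X=(k-1)(k-2)$. This is positive because $k\geq3$, which is the difference from the binary case. For $a\leq b$ define the finite sum
\[w(a,b)=\sum_{h\geq0}\big(\gamma(h,\xi_h(b))-\gamma(h,\xi_h(a))\big)\in\Gamma.\]

\begin{lem}\label{fourier}
Let $y^k=z^k=1$ and $z\neq1$. Up to a term that depends only on $y,z$ and the values of $\xi_0,\xi_1$ at $a$ and $b$, the sum $\sum_{a<j\leq b}y^{\nu(j)}z^{x_j}$ equals
\[\frac{(y-1)(yz-1)}{y^2(z-1)}\,w(a,b)_{y,z}.\]
This expression is read as $0$ if $y=1$ or $yz=1$.
\end{lem}

\begin{proof}
Each $\sigma(c)$ contains every letter once, so $\sum_{j=0}^az^{x_j}=(z^{\xi_0(a)+1}-z^{\xi_1(a)})/(z-1)$. Put $\phi_h=z^{\xi_h(b)}-z^{\xi_h(a)}$. Since $x_{k^hj}=x_j$, the sum of $z^{x_j}$ over the multiples of $k^h$ in $(a,b]$ is $(z\phi_h-\phi_{h+1})/(z-1)$. The sum in the lemma is therefore
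\[\frac1{z-1}\sum_{h\geq0}y^h\big(z\phi_h-(z+1)\phi_{h+1}+\phi_{h+2}\big).\]
For $h\geq2$, the coefficient of $y^h\phi_h$ is the stated fraction.
\end{proof}

For $\delta\in\Z_k$ let
\[A_\delta=\Big\{\sum_{h\in\Z_k}\big(\gamma(h,\eta_h+\delta)-\gamma(h,\eta_h)\big)\ \Big|\ \eta_0,\dots,\eta_{k-1}\in\Z_k\Big\},\]
and let $Z_\delta$ be the convex hull of $A_\delta$. Note that $A_0=\{0\}$. We write $\langle A\rangle$ for the group generated by $A$, and $p*A$ for the set of sums of $p$ elements of $A$.

\begin{lem}\label{poly}
\begin{enumerate}
\item[(a)] The point $0$ lies in $A_\delta$ and in the relative interior of $Z_\delta$. Each element of $\langle A_\delta\rangle$ lies in $p*A_\delta$ for all large $p$.
\item[(b)] The group $\langle A_1\rangle$ has rank $D$. If $x_a\cdots x_b$ and $x_{a^*}\cdots x_{b^*}$ have the same length and the same jump vector, then $w(a,b)-w(a^*,b^*)\in\langle A_1\rangle$.
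\item[(c)] There is a real linear form $\theta$ on $X$ whose maximum on $Z_\delta$, for $\delta\neq0$, is
\[\theta_\delta=3+2\iv{\delta=1}+\iv{\delta=-2}.\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) A constant choice of the $\eta_h$ gives the difference of two columns, which is $0$. The vectors given by all $k^k$ choices add up to $0$, and this implies the other two claims.

(b) Varying a single $\eta_h$ shows that, modulo $\langle A_1\rangle$, the vector $\varepsilon_h=\gamma(h,\xi+1)-\gamma(h,\xi)$ does not depend on $\xi$. Modulo $\langle A_1\rangle$ we thus have $\gamma(h,\xi)\equiv\gamma(h,0)+\xi\varepsilon_h$ and
\begin{equation}\label{eps}
k\varepsilon_h\equiv0,\qquad\sum_{h\in\Z_k}\varepsilon_h\equiv0,\qquad\sum_{h\in\Z_k}h\varepsilon_h\equiv\sum_{h\in\Z_k}\big(\gamma(h,h)-\gamma(h,0)\big)=0.
\end{equation}
The vectors $\gamma(h,\xi+1)-\gamma(h,\xi)$ span $X$, so the first relation gives the rank.

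Put $\Delta_h=\xi_h(b)-\xi_h(a)$. Modulo $k$, the difference $\Delta_h-\Delta_{h+1}$ counts the multiples of $k^h$ in $(a,b]$. So $\Delta_h-2\Delta_{h+1}+\Delta_{h+2}$ counts the $j\in(a,b]$ with $\nu(j)=h$. By \eqref{jump}, the length and the jump vector therefore determine $\Delta_0$, $\Delta_1$ and all the sums $\sum_{h\equiv c}(\Delta_h-2\Delta_{h+1}+\Delta_{h+2})$ with $c\in\Z_k$. Define $\Delta_h^*$ in the same way, and put $Q(c)=\sum_{h\equiv c}(\Delta_h-\Delta_h^*)$. Then $Q(c)-2Q(c+1)+Q(c+2)=0$, so $Q$ is an affine function on $\Z_k$. By \eqref{eps},
\[w(a,b)-w(a^*,b^*)\equiv\sum_{c\in\Z_k}Q(c)\varepsilon_c\equiv0.\]

(c) Let $\theta(\gamma(h,\xi))$ be $1$ at $(0,1),(1,0),(2,2)$, let it be $-1$ at $(0,0),(1,2),(2,1)$, and let it be $0$ elsewhere. All rows, columns and diagonals have sum $0$, so $\theta$ is well defined. We maximize over each $\eta_h$ separately. Each of the rows $0,1,2$ contributes $2$ if adding $\delta$ leads from its entry $-1$ to its entry $1$, and it contributes $1$ otherwise.
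\end{proof}

\begin{ex}
For $k=3$ the space $X$ is a plane, $Z_1$ is a triangle and $Z_2=-Z_1$. The hexagons $s_1Z_1+s_2Z_2$ and $s_1Z_2+s_2Z_1$ coincide for $s_1=s_2$, and the area of their union is not differentiable there. We will find this behaviour in the asymptotics of $\PP_x^{(\ell)}$.
\end{ex}

We only need lengths with two nonzero digits. Fix $K=k^q\geq\ell$ with $k\mid q$. For \emph{parameters} $j_1,j_2\geq2$ put
\[h_1=kj_1,\qquad h_2=h_1+kj_2-1,\qquad N=k^{h_1}+k^{h_2},\qquad n=n(j_1,j_2)=KN.\]
From now on an \emph{occurrence} means some $x[i,i+n)$ with such an $n$. We write $i=Ka+s$ with $0\leq s<K$, and
\[\delta_1=x_{a+N}-x_a,\qquad\delta_2=x_{a+N}-x_{a+k^{h_1}}.\]

\begin{de}
The \emph{first zone} of an occurrence consists of the digits of $a$ at the positions $0,\dots,h_1-1$. The \emph{second zone} consists of those at $h_1+1,\dots,h_2-1$. A zone is \emph{rigid} if its digits are all $0$ or all $k-1$.
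\begin{itemize}
\item The \emph{type} is $(\delta_1,\delta_2)$, with an entry replaced by $0$ if the corresponding zone is rigid.
\item The \emph{signature} consists of $s$, of $a\bmod k$, and of the letters $x_{a+e}$ for $e=0,1,k^{h_1},N-1,N$.
\item The \emph{weight} is $w(a,a+N)$.
\end{itemize}
\end{de}

\begin{ex}\label{exist}
Let $0\leq\nu_0,\kappa_1,\kappa_2<k$. Give $a$ the digit $1$ at the positions $\nu_0$ and $h_2-1$, and runs of $\kappa_1$ and $\kappa_2$ digits $k-1$ that start at $h_1$ and $h_2$. Add one digit at a much higher position so that $x_a=0$, and let all other digits be $0$. Then no zone is rigid, $\nu(a)=\nu_0$, $\delta_1-\delta_2=1+\kappa_1$ and $\delta_2=1+\kappa_2$. So every type occurs with every such $\nu_0$.
\end{ex}

\begin{lem}\label{pump}
Consider an occurrence with parameters $(j_1,j_2)$, type $(\delta,\delta')$ and weight $w$.
\begin{enumerate}
\item[(a)] The distance from $w$ to $j_1Z_\delta+j_2Z_{\delta'}$ is bounded in terms of $k$.
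\item[(b)] Let $p_1,p_2\geq0$ and $v\in p_1*A_\delta+p_2*A_{\delta'}$. Then there is an occurrence with parameters $(j_1+p_1+1,j_2+p_2+1)$, the same type and signature, and weight $w+v$.
\end{enumerate}
\end{lem}

\begin{proof}
Along a run of digits $0$ the points $(h,\xi_h)$ follow a column, and along a run of digits $k-1$ they follow a diagonal. So in such a run any $k$ consecutive terms $\gamma(h,\xi_h)$ add up to $0$.

(a) Add $N$ to $a$. In the second zone, and above $h_2$, a carry passes through a run of digits $k-1$ and turns it into a run of digits $0$. These positions contribute $O(1)$ to $w$, and so does a rigid zone. The positions above $h_2$ that lie beyond the carry contribute nothing. In the first zone we have $\xi_h(a+N)=\xi_h(a)+\delta_1$. In a second zone that is not rigid, we have $\xi_h(a+N)=\xi_h(a)+\delta_2$ beyond the carry. Grouping these positions by $k$, we find that $w$ is within $O(1)$ of $j_1*A_\delta+j*A_{\delta'}$ for some $j\leq j_2$. This suffices, since $0\in A_{\delta'}$.

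(b) We insert strings of $k(p_1+1)$ and $k(p_2+1)$ digits into $a$, at the top of the first and of the second zone. In a rigid zone we repeat its digit. In a zone that is not rigid we allow any string whose digit sum is divisible by $k$.

When one of the numbers $e$ from the signature is added, at most a single carry or borrow enters each zone. A zone that is not rigid absorbs it below the inserted string. A rigid zone either absorbs it in its lowest digit or passes it on, and in the latter case all its digits switch between $0$ and $k-1$. In every case the new $a+e$ arises from the old one by inserting two strings whose lengths and digit sums are divisible by $k$. So the signature, the type and all old terms of the weight are unchanged.

The new terms in a rigid zone add up to $0$. In a zone that is not rigid, the values $\xi_h(a)$ at the new positions can be chosen freely, except for the lowest one. At these positions $\xi_h(a+N)-\xi_h(a)$ equals $\delta$ in the first zone and $\delta'$ in the second. We take the lowest $k$ values equal, so that they contribute $0$. The others produce any element of $p_1*A_\delta$ or $p_2*A_{\delta'}$, respectively.
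\end{proof}

Next we determine the jumps. An interval $(b,b+k^h]$ contains one multiple of $k^h$. Its other elements have the same values of $\nu$ as $1,\dots,k^h-1$, so their jumps add up to $x_{k^h-1}=-h$. The jump at the multiple of $k^h$ is therefore $x_{b+k^h}-x_b+h$. We split $(a,a+N]$ at $a+k^{h_1}$ and $(i,i+n]$ at $i+Kk^{h_1}$, and use $q\equiv h_1\equiv0$ and $h_2\equiv-1\pmod k$. This shows that the jump vectors of $x[a,a+N)$ and of $x[i,i+n)$ both have the form
\begin{equation}\label{jv}
(\text{a vector depending only on }j_1,j_2)+\mathbf e_{\delta_1-\delta_2}+\mathbf e_{\delta_2-1}-\mathbf e_c .
\end{equation}
Here the $\mathbf e$ are unit vectors, and $c$ is the jump at $a+N$ or at $i+n$, respectively. The latter equals the former if $s=0$, and it equals $1+\nu(s)$ otherwise. So $c$ is determined by the signature.

Let $\Psi(u)=(|u|_z)_{1\leq|z|\leq\ell}$. The jump vector of $u$ is a linear function of $\Psi(u)$.

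\begin{lem}\label{lin}
There is an injective real linear map $\LL$ on $X$ such that every occurrence of weight $w$ satisfies
\[\Psi(x[i,i+n))=\Psi_0+\tau+\LL w,\]
where $\Psi_0$ depends only on the parameters and $\tau$ only on the signature. The linear function that gives the jump vector vanishes on $\LL X$.
\end{lem}

\begin{proof}
For letters $c,c'$ let the vector $\psi(c,c')$ count the words of length at most $\ell$ that start in the first half of $\sigma^q(cc')$. Since $\ell\leq K$, the vector $\Psi(x[i,i+n))$ differs from $\sum_{a<j\leq a+N}\psi(x_{j-1},x_j)$ by a term that depends only on $s$, $x_a$, $x_{a+1}$, $x_{a+N-1}$ and $x_{a+N}$. By \eqref{jump}, $\psi(x_{j-1},x_j)$ is a function of $(\nu(j),x_j)\in\Z_k^2$. We expand it in the characters $y^{\nu(j)}z^{x_j}$. The terms with $z=1$ depend only on the jumps and are given by \eqref{jv}. The others are given by Lemma~\ref{fourier}, and the signature determines $\xi_0$ and $\xi_1$ at $a$ and $a+N$. Taking real parts gives the decomposition.

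Let $v\in\langle A_1\rangle$. By Example~\ref{exist} and Lemmas~\ref{poly}(a) and~\ref{pump}(b), there are two occurrences with equal parameters and signature whose weights differ by $v$. Their vectors $\Psi$ differ by $\LL v$, and by \eqref{jv} their jump vectors agree. This proves the last claim, because $\langle A_1\rangle$ spans $X$.

Now let $y,z,yz\neq1$. Since $\ell\geq2$, the sum $\sum_{i<j<i+n}y^{\nu(j)}z^{x_j}$ is a fixed linear function $\lambda_{y,z}$ of $\Psi$. We have $w(i,i+n)=w(a,a+N)+O(1)$ because $k\mid q$. So Lemma~\ref{fourier} gives $\lambda_{y,z}(\LL v)=C_{y,z}v_{y,z}+O(1)$ for $v\in\langle A_1\rangle$, with $C_{y,z}\neq0$. A linear form that is bounded on a lattice of full rank is zero. Hence $\LL v$ determines every $v_{y,z}$ for all $v\in X$, and $\LL$ is injective.
\end{proof}

We call $\tau+\LL w$ the \emph{value} of the occurrence. Then $\PP_x^{(\ell)}(n(j_1,j_2))$ is the number of values of the occurrences with parameters $(j_1,j_2)$.

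\begin{lem}\label{coin}
There are occurrences of types $(1,2)$ and $(2,1)$ with the same value $v_0$. If an occurrence of type $(\delta,\delta')$ has its value in $v_0+\LL X$, then
\begin{equation}\label{allowed}
\delta=0\quad\text{or}\quad\delta'=0\quad\text{or}\quad\delta'=2\quad\text{or}\quad\delta=\delta'+1.
\end{equation}
\end{lem}

\begin{proof}
Take $s=0$ and equal parameters. By Example~\ref{exist}, choose $a$ of type $(1,2)$ with $\nu(a)=k-2$, and $a^*$ of type $(2,1)$ with $\nu(a^*)=k-1$. The last three terms of \eqref{jv} are
\[\mathbf e_{-1}+\mathbf e_1-\mathbf e_{-1}=\mathbf e_1\qquad\text{and}\qquad\mathbf e_1+\mathbf e_0-\mathbf e_0=\mathbf e_1.\]
So $u=x[a,a+N)$ and $u^*=x[a^*,a^*+N)$ have the same jump vector. By Lemma~\ref{poly},
\[v=w(a^*,a^*+N-1)-w(a,a+N-1)\]
lies in $p*A_1$ for some $p$. Apply Lemma~\ref{pump}(b) with $(p_1,p_2)=(p,0)$ to both occurrences, adding $v$ to the first weight and $0$ to the second. The insertions do not change $w(a+N-1,a+N)$, which involves only the positions up to $\nu(a)$, and likewise for $a^*$. So we may assume that $v=0$.

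The words $u$ and $u^*$ still have the same first letter and jump vector, and hence the same last letter. Also $a\equiv a^*\equiv0\pmod k$. By Lemma~\ref{fourier}, the sums of $y^{\nu(j)}z^{x_j}$ over $a<j<a+N$ and over $a^*<j<a^*+N$ agree for $z\neq1$. They agree for $z=1$ because the jump vectors do. Thus $u\equiv_2u^*$. Since $\ell\leq K$, it follows that $\sigma^q(u)\equiv_\ell\sigma^q(u^*)$, which is the first claim.

For the second claim, Lemma~\ref{pump}(b) with $v=0$ lets us assume that the given occurrence has the same parameters as the two above. By Lemma~\ref{lin} it then has the same jump vector. So \eqref{jv} gives $\delta_1-\delta_2=1$ or $\delta_2-1=1$, and this implies \eqref{allowed}.
\end{proof}

\section{The sequence $\PP_x^{(\ell)}(n)$ is not $k$-regular}\label{nonreg}

Call a type $(\delta,\delta')$ \emph{full} if $\langle A_\delta\cup A_{\delta'}\rangle$ has rank $D$. Then $0$ is an interior point of $Z_\delta+Z_{\delta'}$. The types $(1,2)$ and $(2,1)$ are full. Let $\Lambda$ be the intersection of the groups $\langle A_\delta\cup A_{\delta'}\rangle$ over all full types. It has finite index in $\Gamma$, and we normalize the volume on $X$ so that $\Lambda$ has covolume $1$.

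There are finitely many signatures. So the values of all occurrences, with all parameters, lie in finitely many cosets $C$ of $\LL\Lambda$. Let $\mathcal D_C$ be the set of full types of the occurrences with value in $C$. For real $s_1,s_2>0$ put
\[\Omega(s_1,s_2)=\sum_C\vol\bigcup_{(\delta,\delta')\in\mathcal D_C}(s_1Z_\delta+s_2Z_{\delta'}).\]
This function is homogeneous of degree $D$ and nondecreasing in each variable, so it is continuous.

\begin{lem}\label{asym}
For positive integers $s_1,s_2$ we have
\[\lim_{j\to\infty}j^{-D}\,\PP_x^{(\ell)}(n(js_1,js_2))=\Omega(s_1,s_2).\]
\end{lem}

\begin{proof}
We count the values in each coset $C$. By Lemma~\ref{pump}(a), types that are not full give $O(j^{D-1})$ values. The other values lie within bounded distance of the image under $\LL$ of $j\bigcup_{\mathcal D_C}(s_1Z_\delta+s_2Z_{\delta'})$. Counting lattice points gives the upper bound.

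For the lower bound we use Khovanskii's rounding argument for sumsets \cite{Kh}. Fix $0<\epsilon<1$ and $(\delta,\delta')\in\mathcal D_C$, and fix an occurrence of this type with value $v'\in C$. Let
\[v\in\Lambda\cap(1-\epsilon)j(s_1Z_\delta+s_2Z_{\delta'}).\]
Write $v$ as a nonnegative combination of the elements of $A_\delta$ and of $A_{\delta'}$, with coefficient sums $(1-\epsilon)js_1$ and $(1-\epsilon)js_2$, and round all coefficients down. The remainder lies in a fixed finite subset of $\langle A_\delta\cup A_{\delta'}\rangle$. By Lemma~\ref{poly}(a) it is a sum of boundedly many elements of $A_\delta\cup A_{\delta'}$. Both sets contain $0$. So for all large $j$, uniformly in $v$, Lemma~\ref{pump}(b) shows that $v'+\LL v$ is a value with parameters $(js_1,js_2)$. We take the union over $\mathcal D_C$, count lattice points and let $\epsilon\to0$.
\end{proof}

\begin{lem}\label{kink}
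The function $\epsilon\mapsto\Omega(1+\epsilon,1-\epsilon)$ is not differentiable at $0$.
\end{lem}

\begin{proof}
For a full type $\pi=(\delta,\delta')$ and $|\epsilon|<1$ let $B_\pi(\epsilon)=(1+\epsilon)Z_\delta+(1-\epsilon)Z_{\delta'}$. Fix a Euclidean structure on $X$. For a unit vector $u$ let $\rho_\pi(\epsilon,u)$ be the largest $r$ with $ru\in B_\pi(\epsilon)$. The inclusions
\[(1-|\epsilon|)B_\pi(0)\subseteq B_\pi(\epsilon)\subseteq(1+|\epsilon|)B_\pi(0)\]
bound the difference quotients of $\rho_\pi$ at $\epsilon=0$ uniformly in $u$. The facet normals of $B_\pi(\epsilon)$ do not depend on $\epsilon$, and its support function is affine in $\epsilon$. So $\rho_\pi(\cdot,u)$ is affine near $0$ whenever the ray through $u$ meets the relative interior of a facet of $B_\pi(0)$. This holds for almost all $u$.

The summand of $\Omega$ for a nonempty $\mathcal D_C$ is a positive multiple of $\int\rho(\epsilon,u)^D\,du$, where $\rho=\max_{\pi\in\mathcal D_C}\rho_\pi$. By dominated convergence it has one-sided derivatives at $0$. The right one minus the left one is a positive multiple of
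\[\int\rho(0,u)^{D-1}\big(\rho'(0+,u)-\rho'(0-,u)\big)\,du.\]
A maximum of affine functions is convex, so the integrand is nonnegative almost everywhere. It is therefore enough to show that the integral is positive for the coset $C$ of the value $v_0$ from Lemma~\ref{coin}.

This $\mathcal D_C$ contains $(1,2)$ and $(2,1)$, and its elements satisfy \eqref{allowed}. Take $\theta$ from Lemma~\ref{poly}(c) and put $\theta_0=0$. Then $\theta_1\geq5$, $\theta_2\geq3$, and $\theta_\delta\leq4$ for $\delta\neq1$. Every other type $(\delta,\delta')\in\mathcal D_C$ satisfies
\begin{equation}\label{less}
\theta_\delta+\theta_{\delta'}<\theta_1+\theta_2.
\end{equation}
This is clear if an entry is $0$ or if $\delta'=2$. In the remaining case $\delta=\delta'+1$ the entries are distinct and different from $1$, so the left side is at most $7$.

Choose a vertex $v$ of $Z_1+Z_2$ at which $\theta$ is maximal, and write $v=v_1+v_2$ with $v_1\in Z_1$ and $v_2\in Z_2$. Then $\theta(v_1)=\theta_1\neq\theta_2=\theta(v_2)$, so $v_1\neq v_2$. The outer normals of the facets through $v$ span the dual space. So one of them, say $\varphi$, has $\varphi(v_1)\neq\varphi(v_2)$. The maxima of $\varphi$ on $Z_1$ and $Z_2$ are $\varphi(v_1)$ and $\varphi(v_2)$.

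By \eqref{less}, a neighbourhood of $v$ is disjoint from $B_\pi(0)$ for all other $\pi\in\mathcal D_C$. Consider the rays that meet the relative interior of the chosen facet within this neighbourhood. Their directions $u$ form a set of positive measure. For each of them and all small $|\epsilon|$,
\[\rho(\epsilon,u)=\max\big(\rho_{(1,2)}(\epsilon,u),\rho_{(2,1)}(\epsilon,u)\big)=\frac{\varphi(v)+|\epsilon|\,|\varphi(v_1-v_2)|}{\varphi(u)}.\]
So the integral is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
For $k=2$ use Theorem~\ref{main}. For $\ell=1$ the complexity is ultimately periodic \cite{CW} and hence $k$-regular. Let $k\geq3$ and $\ell\geq2$, and suppose that $\PP_x^{(\ell)}$ is $k$-regular. Then it has a linear representation \cite{AS1}. So there are matrices $U_0,U_1$ and vectors $\mathbf a,\mathbf b$ with
\[\PP_x^{(\ell)}(n(j_1,j_2))=\mathbf a^{\mathsf T}\,U_0^{\,q+kj_1}\,U_1\,U_0^{\,kj_2-2}\,U_1\,\mathbf b.\]
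By the Jordan normal form, for large $j_1,j_2$ this is a finite sum of terms $\lambda_1^{j_1}\lambda_2^{j_2}\,p_{\lambda_1,\lambda_2}(j_1,j_2)$, where $\lambda_1,\lambda_2\neq0$ and the $p_{\lambda_1,\lambda_2}$ are polynomials. Let $p$ be the sum of those $p_{\lambda_1,\lambda_2}$ for which $\lambda_1$ and $\lambda_2$ are both roots of unity. For each other term, $\lambda_1^{s_1}\lambda_2^{s_2}=1$ holds for at most one ratio $s_1/s_2$ of positive integers.

Let $s_1,s_2$ be positive multiples of the orders of all these roots of unity, and assume that $s_1/s_2$ is none of the finitely many exceptional ratios. The series
\[\sum_{j\geq2}\PP_x^{(\ell)}(n(js_1,js_2))\,\zeta^j\]
is a rational function of $\zeta$. Its polar part at $\zeta=1$ is that of $\sum_jp(js_1,js_2)\zeta^j$. By Lemma~\ref{asym}, its product with $(1-\zeta)^{D+1}$ tends to $D!\,\Omega(s_1,s_2)$ as $\zeta\to1^-$. Hence $\Omega(s_1,s_2)=p_D(s_1,s_2)$, where $p_D$ is the homogeneous part of $p$ of degree $D$. By homogeneity and continuity, $\Omega=p_D$ on the whole open quadrant. This contradicts Lemma~\ref{kink}.
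\end{proof}

\begin{rem}
The proof works unchanged if $\Psi$ counts only the words of length exactly $2$. It then shows that the word $(x_i,x_{i+1})_{i\geq0}$ has an abelian complexity that is not $k$-regular. This word is a fixed point of the $k$-uniform morphism
\[(c,c')\mapsto(c,c+1)(c+1,c+2)\cdots(c+k-2,c+k-1)(c+k-1,c').\]
So for $\ell=1$, too, Conjecture~\ref{rigo} fails already for fixed points without a coding.
\end{rem}

\end{document}
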